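\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\dist}{\ensuremath{\mathrm{dist}}}
\newcommand{\calF}{\ensuremath{\mathcal F}}
\newcommand{\calT}{\ensuremath{\mathcal T}}

\title{On Meyniel extremal graphs of small degree and large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a positive integer. We show that for every large $n$, there is a connected graph on $n$ vertices which has maximum degree $O_k(n^{1/2k})$, girth larger than $2k$, and cop number $\Theta_k(\sqrt n)$. Thus the order of magnitude in Meyniel's conjecture is attained, with no logarithmic loss, by graphs of degree at most $n^\varepsilon$ and of any prescribed girth.
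\end{abstract}

\maketitle

\section{Introduction}

The cop number $c(G)$ of a graph $G$, introduced by Aigner and Fromme \cite{AF}, is the least number of cops that can capture a robber on $G$. Meyniel's conjecture, recorded by Frankl \cite{Fra}, asserts that
$$c(G) = O(\sqrt n)$$
for connected graphs on $n$ vertices. Lu and Peng \cite{LuP}, Scott and Sudakov \cite{SS}, and Frieze, Krivelevich and Loh \cite{FKL} proved the bound $n2^{-(1-o(1))\sqrt{\log_2 n}}$. Recently, Erde \cite{Erd} obtained a bound of the form $O(n^{1-\varepsilon})$, and proved the conjecture up to a polylogarithmic factor for graphs of small diameter.

A family of connected graphs of unbounded order is called \emph{Meyniel extremal} if its members satisfy $c(G) = \Omega(\sqrt n)$, see \cite{BB}. The incidence graphs of projective planes form such a family. Further families were obtained from designs by Bonato and Burgess \cite{BoBu}, and from abelian groups by Bradshaw, Hosseini and Turcotte \cite{BHT} and by Hasiri and Shinkar \cite{HS}. Bonato, Cushman and Marbach \cite{BCM} constructed many more, and studied which degrees such families can have. To the best of our knowledge, all the known families have maximum degree $\Omega(\sqrt n)$: the robber survives because he has more neighbours than the cops can control in a single move.

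For sparser graphs, the known lower bounds fall short of $\sqrt n$ by an unbounded factor. Bollob\'as, Kun and Leader \cite{BKL} proved the bound $n^{1/2-o(1)}$ for sparse random graphs. {\L}uczak and Pra{\l}at \cite{LP} showed that the cop number of a random graph of average degree $n^{1/2k}$ is $n^{1/2+o(1)}$. Hosseini, Mohar and Gonzalez Hermosillo de la Maza \cite{HMG} constructed subcubic graphs with cop number at least $n^{1/2-o(1)}$. Bradshaw, Hosseini, Mohar and Stacho \cite{BHMS} proved that a graph of girth $g$ and minimum degree $\delta$ has cop number at least $\frac 1g (\delta-1)^{\lfloor (g-1)/4\rfloor}$. Their bound would provide Meyniel extremal families of degree $O(n^{1/2k})$ if there were graphs of girth larger than $4k$ with $\Omega(n^{1+1/2k})$ edges. The existence of such graphs is a case of the girth conjecture of Erd\H os, and it is known only for $k=1$.

We prove unconditionally that Meyniel extremal families of these degrees exist.

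\begin{theorem}
\label{Thm:Main}
For every positive integer $k$, there are constants $a_k, b_k>0$ such that the following holds for all sufficiently large $n$. There is a connected graph $G$ on $n$ vertices, of girth larger than $2k$ and of maximum degree at most $b_k n^{1/2k}$, which satisfies
$$a_k \sqrt n \leq c(G) \leq b_k \sqrt n.$$
\end{theorem}

The robber does not need the girth to exceed $4k$. It is enough that any two vertices are joined by boundedly many paths of length $2k$, and Conlon \cite{Con} constructed graphs of optimal density with this property, using the random algebraic method of Bukh \cite{Buk}. The idea of replacing girth by a bound on the number of paths is due to Alon and Mehrabian \cite{AM}, who used it for a single move of a fast robber. Our robber looks $k$ moves ahead, and follows a variant of the weighting strategy of \cite{BHMS}. The upper bound uses a random placement of the cops and Hall's theorem, as in \cite{LP, PW}.

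Taking $k$ large, or letting $k$ grow slowly with $n$, gives the following.

\begin{corollary}
\label{Cor:Main}
\quad
\begin{enumerate}
\item Let $\varepsilon>0$, and let $\calF$ be a finite set of graphs, each of which contains a cycle. There is a Meyniel extremal family whose members have maximum degree at most $n^\varepsilon$ and contain no element of $\calF$ as a subgraph.
\item Let $\omega(n)$ tend to infinity, however slowly. There are connected graphs on $n$ vertices with maximum degree $n^{o(1)}$, girth tending to infinity, and cop number at least $\sqrt n/\omega(n)$ for large $n$.
\end{enumerate}
\end{corollary}

In particular, a Meyniel extremal family may have only $n^{1+\varepsilon}$ edges, and need not contain cycles of length four or six. The constant $a_k$ that we obtain tends to zero as $k$ grows. Hence Theorem \ref{Thm:Main} does not decide whether there is a Meyniel extremal family of bounded degree, and it does not imply the result of \cite{HMG}. It also does not decide Meyniel's conjecture.

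\section{Notations}

All graphs are finite and simple. The cops choose their vertices first, and then the robber chooses his vertex. After this, the two sides move alternately, starting with the cops. In a move, each piece of the moving side stays in place or traverses an edge. Several cops may share a vertex. The cops win if one of them ever occupies the vertex of the robber.

For a graph $G$, we denote its order by $n$, its minimum and maximum degrees by $\delta$ and $\Delta$, and the ball of radius $r$ around $v$ by $B(v,r)$. A path has no repeated vertex, and its length is its number of edges. A walk $x_0, x_1, \ldots$ is \emph{non-backtracking} if $x_{i+1}\neq x_{i-1}$ for all $i$. Let $k,t$ be positive integers, and let $\alpha, \beta$ be positive real numbers.

\begin{condition}
\label{Cond:FewPaths}
\quad
\begin{enumerate}
\item The graph $G$ is connected, and $\delta\geq 2$.
\item The girth of $G$ is larger than $2k$.
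\item For each $m\leq 2k$, any two distinct vertices of $G$ are joined by at most $t$ paths of length $m$.
\end{enumerate}
\end{condition}

\begin{condition}
\label{Cond:Degrees}
The inequalities $\alpha n^{1/2k} \leq \delta \leq \Delta \leq \beta n^{1/2k}$ hold.
\end{condition}

\begin{theorem}
\label{Thm:Lower}
If Condition \ref{Cond:FewPaths} holds, then
$$c(G) > \frac{(\delta-1)^k}{2e(k+1)t}.$$
\end{theorem}

\begin{theorem}
\label{Thm:Upper}
If Conditions \ref{Cond:FewPaths} and \ref{Cond:Degrees} hold, then $c(G)\leq C\sqrt n$, where $C$ depends only on $k,t,\alpha,\beta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $N$ be large. By Proposition \ref{Prop:Existence}, there is a graph $G$ of order between $\gamma N$ and $N$ satisfying Conditions \ref{Cond:FewPaths} and \ref{Cond:Degrees}, where $t,\alpha,\beta,\gamma$ depend only on $k$. Theorems \ref{Thm:Lower} and \ref{Thm:Upper} show that $c(G)=\Theta_k(\sqrt N)$.

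Attach a pendant path at a vertex $z$ of $G$ to obtain a graph $G'$ with exactly $N$ vertices. This preserves the girth and increases the maximum degree by at most one. We have $c(G')\geq c(G)$, since the robber can stay in $G$ and treat any cop on the pendant path as if it were at $z$. We also have $c(G')\leq c(G)+1$. Indeed, an additional cop placed at $z$ captures the robber if he starts on the pendant path, and otherwise confines him to $G$. Hence $G'$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Main}]
For the first part, choose $k$ such that $1/2k<\varepsilon$ and every element of $\calF$ has a cycle of length at most $2k$. For the second part, let $k=k(n)$ tend to infinity so slowly that Theorem \ref{Thm:Main} applies to $n$ and $k$, and the inequalities $a_k\geq 1/\omega(n)$ and $b_k\leq n^{1/k}$ hold.
\end{proof}

The remaining proofs are arranged as follows. In Lemma \ref{Lemma:Threats}, we show that in each round, a cop creates a new threat on at most $2t$ of the paths of length $k$ leaving the robber. Lemma \ref{Lemma:Safe} shows that the robber survives if he never completes a threatened path, and Lemma \ref{Lemma:Avoid} shows that he can avoid all these paths simultaneously. This gives Theorem \ref{Thm:Lower}. Theorem \ref{Thm:Upper} is deduced from the expansion property in Lemma \ref{Lemma:Servers}. The graphs are constructed in the last section.

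\section{Preparatory lemmas}

In this section and the next two, we assume that Condition \ref{Cond:FewPaths} holds.

\begin{lemma}[Short walks]
\label{Lemma:Short}
\quad
\begin{enumerate}
\item A non-backtracking walk of length at most $2k$ is a path.
\item A path of length at most $k$ is a shortest path.
\item Two distinct vertices are joined by at most $t\Delta^{\max\{0,m-2k\}}$ paths of length $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-backtracking walk with a repeated vertex contains a cycle which is no longer than the walk. Two distinct paths with the same ends contain a cycle whose length is at most the sum of their lengths. So the first two statements follow from the assumption on the girth. For the third statement with $m>2k$, the first $m-2k$ edges can be chosen in at most $\Delta^{m-2k}$ ways, and each choice has at most $t$ completions.
\end{proof}

We say that a vertex $c$ \emph{threatens} a path $x_0,\ldots,x_k$ if
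$$\dist(c,x_k)\leq k, \qquad \dist(c,x_i)>i \quad \text{for } 0\leq i<k.$$

\begin{lemma}[Counting the threats]
\label{Lemma:Threats}
For any vertices $c,v$, at most $2t$ paths of length $k$ starting at $v$ are threatened by $c$.
\end{lemma}

\begin{proof}
Let $v=x_0,\ldots,x_k$ be threatened by $c$, and choose a shortest path $Q$ from $x_k$ to $c$. Since $\dist(c,x_{k-1})\geq k$, the length of $Q$ is $k-1$ or $k$. If $Q$ contained $x_i$ for some $i<k$, then Lemma \ref{Lemma:Short}(2) would give
$$\dist(c,x_i)=\dist(c,x_k)-(k-i)\leq i,$$
which is excluded. So $x_0,\ldots,x_k$ followed by $Q$ is a path from $v$ to $c$ of length $2k-1$ or $2k$. There are at most $2t$ such paths, and each of them determines $x_0,\ldots,x_k$.
\end{proof}

Given a vertex $v$, call a path $y_0,\ldots,y_k$ \emph{outward from $v$} if $\dist(v,y_i)=\dist(v,y_0)+i$ for all $i$.

\begin{lemma}[Counting the outward paths]
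\label{Lemma:Outward}
If $u\in B(v,k)$, then at least
$$(\delta-1)^k-2k^2t\Delta^{k-1}$$
paths of length $k$ starting at $u$ are outward from $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lemma:Short}(1), at least $(\delta-1)^k$ paths of length $k$ start at $u$. If $u=v$, all of them are outward by Lemma \ref{Lemma:Short}(2). Suppose $j:=\dist(v,u)\geq 1$.

Consider a path $u=y_0,\ldots,y_k$ which is not outward, and let $i\geq 1$ be the least index with $\dist(v,y_i)\leq j+i-1$. A shortest path from $y_i$ to $v$ contains no $y_h$ with $h<i$, since otherwise its length would be $(i-h)+(j+h)=j+i$. Hence $y_0,\ldots,y_i$ is an initial segment of a path from $u$ to $v$ whose length $m$ satisfies $i\leq m\leq 2i+j-1$. There are $i+j\leq 2k$ such values of $m$, and each of them satisfies $m-2k\leq i-1$. By Lemma \ref{Lemma:Short}(3), there are at most $2kt\Delta^{i-1}$ possibilities for $y_0,\ldots,y_i$. Each of them has at most $\Delta^{k-i}$ extensions to a path of length $k$. Summing over $1\leq i\leq k$ gives the bound.
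\end{proof}

\section{Few paths yield an escape strategy}

Let $K$ be a positive integer with
\begin{equation}
\label{Eqn:Eta}
\eta:=\frac{2tK}{(\delta-1)^k}\leq \frac 1{e(k+1)}.
\end{equation}
We consider the game with $K$ cops from the position in which all the cops are at a vertex $v_{-1}$, the robber is at a neighbour $v_0$ of $v_{-1}$, and it is the robber's turn. The robber will move in every round, so that $v_{-1},v_0,v_1,\ldots$ is a non-backtracking walk. For a cop $c$, let $c_r$ denote its position when the robber is at $v_r$ and is about to move. Thus in round $r+1$, the robber moves to $v_{r+1}$, and then $c$ moves to $c_{r+1}$.

Let $\calT_r$ be the set of paths of length $k$ starting at $v_r$ which are threatened by $c_r$ for some cop $c$. This set is known to the robber before he chooses $v_{r+1}$, and later moves of the cops do not change it. By Lemma \ref{Lemma:Threats}, we have
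\begin{equation}
\label{Eqn:SizeT}
|\calT_r|\leq 2tK.
\end{equation}

\begin{lemma}[Avoiding the threats suffices]
\label{Lemma:Safe}
If the robber is captured in round $T$, then $(v_s,\ldots,v_{s+k})\in\calT_s$ for some $0\leq s\leq T-k$.
\end{lemma}

\begin{proof}
For $r\geq 0$, write $r^*=\max\{0,r-k\}$. Call $r$ \emph{exposed} if $\dist(c_{r^*},v_r)\leq r-r^*$ for some cop $c$. Since a cop traverses at most one edge per round, $r$ is exposed whenever
\begin{equation}
\label{Eqn:Exposed}
\dist(c_s,v_r)\leq r-s \quad \text{for some cop $c$ and some } r^*\leq s\leq r.
\end{equation}
A capture in round $T$ implies that $\dist(c_{T-1},v_T)\leq 1$ for some cop $c$. So $T$ is exposed.

Let $r\leq T$ be the least exposed integer. If $r<k$, then Lemma \ref{Lemma:Short} gives $\dist(c_0,v_r)=\dist(v_{-1},v_r)=r+1$ for every cop $c$, which is a contradiction. Hence $s:=r-k$ is non-negative, and $\dist(c_s,v_{s+k})\leq k$ for some cop $c$. For $0\leq i<k$, the integer $s+i$ is not exposed, and so \eqref{Eqn:Exposed} shows that $\dist(c_s,v_{s+i})>i$. Therefore $c_s$ threatens $v_s,\ldots,v_{s+k}$.
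\end{proof}

\begin{lemma}[The threats can be avoided]
\label{Lemma:Avoid}
The robber has a strategy which ensures that $(v_s,\ldots,v_{s+k})\notin\calT_s$ for all $s\geq 0$.
\end{lemma}

\begin{proof}
Suppose $v_{-1},\ldots,v_r$ have been chosen. Continue this walk at random, choosing each step uniformly among the non-backtracking steps. For $s\geq 0$ with $s\leq r\leq s+k$, let $p_{s,r}$ be the probability that the part of the resulting walk between the times $s$ and $s+k$ belongs to $\calT_s$. Each step has at least $\delta-1$ possibilities, so \eqref{Eqn:SizeT} gives $p_{r,r}\leq \eta$. If $r<s+k$, then $p_{s,r}$ is the average of $p_{s,r+1}$ over the non-backtracking choices of $v_{r+1}$.

Put $\theta=k/(k+1)$, and define
$$\Phi_r=\sum_{s=\max\{0,r-k+1\}}^{r}\theta^{r-s}p_{s,r},
\qquad
\Psi_r=\sum_{s=\max\{0,r-k+1\}}^{r}\theta^{r-s}p_{s,r+1}.$$
The quantity $\Psi_r$ depends on the choice of $v_{r+1}$, but not on the reply of the cops, and its average over these choices is $\Phi_r$. The robber chooses $v_{r+1}$ so that $\Psi_r\leq\Phi_r$. For any reply of the cops, we obtain
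$$\Phi_{r+1}\leq \theta\Psi_r+p_{r+1,r+1}\leq\theta\Phi_r+\eta.$$
Since $\Phi_0\leq\eta$, induction and \eqref{Eqn:Eta} yield
$$\Psi_r\leq\Phi_r\leq (k+1)\eta\leq \frac 1e$$
for all $r$. If $(v_s,\ldots,v_{s+k})$ belonged to $\calT_s$, then $p_{s,s+k}=1$, and hence
$$\Psi_{s+k-1}\geq\theta^{k-1}>\frac 1e,$$
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Lower}]
Suppose the bound fails. Then $K=c(G)$ satisfies \eqref{Eqn:Eta}. Since $G$ is connected, $c(G)$ cops win from any position: they walk to the initial vertices of a winning strategy, and regard the next position of the robber as his initial choice. However, by Lemmas \ref{Lemma:Safe} and \ref{Lemma:Avoid}, they do not win from the position considered above.
\end{proof}

\section{Few paths also yield a capture strategy}

In this section, we also assume that Condition \ref{Cond:Degrees} holds, and we write $d=n^{1/2k}$. We may assume that $n$ is large in terms of $k,t,\alpha,\beta$, since $c(G)\leq n$.

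\begin{lemma}[Expansion]
\label{Lemma:Servers}
There is a constant $\kappa>0$, depending only on $k,t,\alpha$, and there are sets $X(v,u)\subseteq B(u,k+1)$, indexed by the pairs $(v,u)$ with $u\in B(v,k)$, such that the following hold.
\begin{enumerate}
\item Each $X(v,u)$ has at least $\kappa d^{k+1}$ elements.
\item For any vertices $v,x$, there are at most $t\Delta$ vertices $u\in B(v,k)$ with $x\in X(v,u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X(v,u)$ be the set of end vertices $x$ of the non-backtracking walks $u=y_0,\ldots,y_k,x$ such that $y_0,\ldots,y_k$ is outward from $v$. By Lemma \ref{Lemma:Outward}, the number of these walks is at least
$$(\delta-1)\left((\delta-1)^k-2k^2t\Delta^{k-1}\right)\geq \frac 12(\alpha d)^{k+1}$$
for large $n$. Since $k+1\leq 2k$, they are paths, and at most $t$ of them have the same end vertex. This proves the first statement with $\kappa=\alpha^{k+1}/2t$.

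Now fix $v$ and $x$. There are at most $\Delta$ choices for $y_k$. The vertex $u$ lies at distance $k$ from $y_k$ on a shortest path from $v$ to $y_k$, and this path has length at most $2k$. Hence each choice of $y_k$ leaves at most $t$ choices for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Upper}]
Let $Z$ contain each vertex independently with probability $d^{-k}=n^{-1/2}$. By Markov's inequality, $|Z|\leq 2\sqrt n$ holds with probability at least $1/2$. By the Chernoff bound, the probability that $|Z\cap X(v,u)|<\kappa d/2$ for some pair $(v,u)$ is at most $n^2e^{-\kappa d/8}$, which is less than $1/2$ for large $n$. Fix a set $Z$ of size at most $2\sqrt n$ which meets every $X(v,u)$ in at least $\kappa d/2$ vertices. Place
$$M=\lceil 2t\beta/\kappa\rceil$$
cops on each vertex of $Z$.

Suppose the robber starts at $v$. For $S\subseteq B(v,k)$, Lemma \ref{Lemma:Servers}(2) gives
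$$M\,\Bigl|Z\cap\bigcup_{u\in S}X(v,u)\Bigr|\geq M\,\frac{\kappa d\,|S|}{2t\Delta}\geq |S|.$$
By Hall's theorem, distinct cops can be assigned to the vertices $u\in B(v,k)$ so that the cop assigned to $u$ starts in $X(v,u)$. Each of these cops walks to its vertex along a shortest path and stays there. After $k+1$ moves of the cops, every vertex of $B(v,k)$ is occupied. By then the robber has made only $k$ moves, so he is still in $B(v,k)$. This shows that $c(G)\leq 2M\sqrt n$.
\end{proof}

\section{Graphs with few paths and large girth}

We no longer assume Condition \ref{Cond:FewPaths} or Condition \ref{Cond:Degrees}. The construction rests on the following result.

\begin{theorem}[Conlon \cite{Con}]
\label{Thm:Conlon}
For every integer $\ell\geq 2$, there are a positive integer $t$ and a constant $\sigma>0$ such that for all sufficiently large $N$, some graph on $N$ vertices has at least $\sigma N^{1+1/\ell}$ edges and at most $t$ paths of length $\ell$ between any two vertices.
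\end{theorem}

\begin{proposition}
\label{Prop:Existence}
For every positive integer $k$, there are a positive integer $t$ and constants $\alpha,\beta,\gamma>0$ such that for all sufficiently large $N$, some graph of order $n\in[\gamma N,N]$ satisfies Conditions \ref{Cond:FewPaths} and \ref{Cond:Degrees}.
\end{proposition}

\begin{proof}
Apply Theorem \ref{Thm:Conlon} with $\ell=2k$, and write $D=N^{1/2k}$. Recall that a graph with $p$ vertices and $q>0$ edges has a subgraph of minimum degree at least $q/p$. So we obtain a graph $G_1$ on at most $N$ vertices, of minimum degree at least $\sigma D$, with at most $t$ paths of length $2k$ between any two vertices.

We first check Condition \ref{Cond:FewPaths}(3) for $G_1$. Suppose $t+1$ paths of length $m<2k$ join $x$ to $y$. Their union has at most $2k(t+1)$ vertices. For large $N$, we can greedily find a path of length $2k-m$ which starts at $y$ and is otherwise disjoint from this union. Appending it gives $t+1$ paths of length $2k$ with the same ends, which is a contradiction.

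Next, counting the paths of length $2k$ starting at a vertex $x$ of $G_1$ gives
$$\deg(x)\,(\sigma D-2k)^{2k-1}\leq tN=tD^{2k}.$$
Hence $G_1$ has maximum degree at most $\beta_1D$, where $\beta_1$ depends only on $k$.

We now remove the short cycles. By Condition \ref{Cond:FewPaths}(3), an edge of $G_1$ lies on at most $2kt$ cycles of length at most $2k$. So it shares such a cycle with at most $4k^2t$ other edges. We can therefore greedily select a fraction at least $1/(4k^2t+1)$ of the edges of $G_1$, no two of which lie on a common cycle of length at most $2k$. The selected edges form a graph of girth larger than $2k$. This graph has a connected subgraph $G$ of minimum degree at least $\alpha D$, where
$$\alpha=\frac{\sigma}{2(4k^2t+1)}.$$
For large $N$, the graph $G$ satisfies Condition \ref{Cond:FewPaths}.

Let $n\leq N$ be the order of $G$. Counting the paths of length $2k$ starting at a vertex of $G$ gives $(\alpha D-1)^{2k}\leq tn$. Hence $n\geq\gamma N$ for large $N$, where $\gamma=(\alpha/2)^{2k}/t$. It follows that
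$$\alpha n^{1/2k}\leq \alpha D\leq\delta\leq\Delta\leq\beta_1D\leq\beta_1\gamma^{-1/2k}n^{1/2k},$$
which is Condition \ref{Cond:Degrees} with $\beta=\beta_1\gamma^{-1/2k}$.
\end{proof}

\end{document}
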